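\documentclass[a4paper, reqno]{amsart}

\usepackage{amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\theenumi}{{\rm \roman{enumi}}}
\def\Rl{{\mathbb{R}}}
\def\Cx{{\mathbb{C}}}
\def\sH{{\mathcal{H}}}
\def\sL{{\mathcal{L}}}
\def\sB{{\mathcal{B}}}
\def\sU{{\mathcal{U}}}
\def\sO{{\mathcal{O}}}
\def\sE{{\mathcal{E}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\spf}{sf}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Higher spectral flow without the Fredholm condition]{Eta forms
  exist at almost every energy and transgress the Chern character of
  the scattering matrix}
\author{Claude}
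\date{Autonomous unpublished manuscript}


\maketitle

\noindent{\bf Abstract}.
The formulae which express spectral flow as the integral of a one form,
and their higher degree versions for families, require the operators to
be Fredholm. Without that condition the general theory has been confined
to the lowest degree, where one has Krein's spectral shift function and
the Birman-Krein formula. We construct the theory in all degrees.
Consider a smooth family of self adjoint operators with trace class
resolvent differences, with no assumption on the spectrum. We prove that
at almost every energy its eta form converges, with all derivatives,
outside a closed null set of parameters. The limit transgresses the odd
Chern character of the scattering matrix, and it agrees with a
Chern-Simons form of the scattering matrix modulo Chern characters of
vector bundles. Off the absolutely continuous spectrum this gives a
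spectral flow with values in K-theory, and an integral formula for it,
even inside dense point or singular continuous spectrum. The proof rests
on a convergence theorem for line integrals of operator valued Herglotz
functions. Examples show that the result fails beyond the trace class
and that, unlike its degree zero part, it fails in finite von Neumann
algebras.

\section{Introduction}

Singer suggested in \cite{Si} that spectral asymmetry should be
understood through a differential form on a space of self adjoint
operators. For the spectral flow of \cite{APS} this idea was developed by
Getzler \cite{G} and Carey-Phillips \cite{CP}, and was established in
general by Carey, Potapov and Sukochev \cite{CPS}. The spectral flow
through a level $\lambda$ is the integral of a closed one form
$\Tr(h(D)\,dD)$ plus two endpoint corrections of eta type, provided the
operators $D-\lambda$ are Fredholm.

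This formula has been extended in two directions. The first concerns
families. The one form is the lowest component of the odd Chern
character, the endpoint corrections become the eta forms of Bismut and
Cheeger \cite{BC}, and spectral flow becomes the K-theory class of Dai
and Zhang \cite{DZ}. An eta form is an integral over a time parameter.
Its convergence at large time is normally obtained from a spectral gap,
possibly after removing a kernel bundle or adding a perturbation
\cite{BC, BGV, DZ, MR}. Results without a gap, such as \cite{AGS}, use
the special structure of the operators concerned.

The second direction drops the Fredholm condition. Spectral flow is then
replaced by Krein's spectral shift function $\xi_0(\lambda)$ \cite{Kr},
see \cite{ACS, GLMST, CL}. It exists for almost every $\lambda$, whatever
the spectrum, as soon as the perturbation is of trace class. It need not
be an integer, and the Birman-Krein formula \cite{BK}
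\begin{equation}
  \label{BKzero}
  \det S(\lambda)=e^{-2\pi i\xi_0(\lambda)}
\end{equation}
says that the scattering matrix $S(\lambda)$ measures the defect. The
integer left undetermined by (\ref{BKzero}) has been studied as a
spectral flow by Pushnitski \cite{Pu} and Azamov \cite{Az}.

The aim of this paper is to carry out both extensions at once. The
closest earlier results known to us are topological versions of
Levinson's theorem. These include the spectral flow formula of
\cite{ACLR} and the higher degree theorem of \cite{KPR}, which computes
Chern numbers of bound states of Aharonov-Bohm operators from scattering
data. Wess-Zumino terms and higher winding numbers of scattering
matrices also appear in the physics of quantum pumps \cite{MM, LW}. These
works concern particular systems with regular continuous spectrum. We do
not know of an earlier general existence theorem, in any positive degree,
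for eta forms at a level inside the essential spectrum.

Here is a special case of what we prove. Let $D_0$ be an arbitrary self
adjoint operator and let $D_x=D_0+V_x$, where $V$ is a smooth map from a
manifold $X$ to the self adjoint trace class operators. For $k\geq1$ the
component of degree $2k$ of the Bismut-Cheeger eta form at the level
$\lambda$ is formally
\begin{equation}
  \label{BCform}
  \xi_{2k}(\lambda)=\Bigl(\frac i{2\pi}\Bigr)^k\frac1{2\sqrt\pi}
  \int_0^\infty \Tr\Bigl[(D-\lambda)\,
  e^{-s(D-\lambda)^2-\sqrt s\,dD}\Bigr]_{(2k)}\frac{ds}{\sqrt s}.
\end{equation}
We show that for almost every $\lambda$ there is an open set
$X_\lambda\subseteq X$ of full measure on which (\ref{BCform}) converges
with all derivatives. Adjoin Krein's function to obtain an even form
$\xi=\xi_0+\xi_2+\cdots$. Then
\begin{equation}
  \label{BKall}
  d\xi(\lambda)=-\ch(S(\lambda)),\qquad
  \xi(\lambda)\equiv\cs(g)\ \ \text{modulo}\ \ \ch(K^0).
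\end{equation}
Here $\ch(S(\lambda))$ is the odd Chern character form of the map
$x\mapsto S_x(\lambda)$. The congruence holds on every compact manifold
mapped into $X_\lambda$, and $\cs(g)$ is the Chern-Simons form of any
homotopy $g$ from $S(\lambda)$ to the identity. Its component of degree
zero is (\ref{BKzero}).

The geometric content of (\ref{BKall}) is the following. When $\lambda$
lies in a spectral gap, $\xi(\lambda)$ represents the Chern character of
the spectral projection of $D_x$ above $\lambda$, relative to that of
$D_0$. Inside the essential spectrum this projection need not even be
norm continuous in $x$. Nevertheless its Chern character form survives.
The form may fail to be closed and to have integral periods, but both
failures are determined by the scattering matrix at the single energy
$\lambda$. Off the absolutely continuous spectrum there is no scattering,
and $\xi(\lambda)$ represents the Chern character of a K-theory class.
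For $V_x\geq0$ we identify this class with an explicit vector bundle.
Our general theorem needs only trace class resolvent differences, so the
domain of $D_x$ may vary with $x$.

The main difficulty is convergence. The known boundary values of the
resolvent show only that the integrand of (\ref{BCform}) is $o(s^{-1})$.
We rewrite the eta form as the integral of a one form, defined on the
Hilbert-Schmidt class, along the curve $y\mapsto N(\lambda+iy)$ traced by
an operator valued Herglotz function. We then prove that such line
integrals converge for almost every $\lambda$, without any control of the
length of the curve. This is related to Calder\'on's theorem on the
primitive of $F'G$ for Hardy class functions \cite{Cal}, and to
variational estimates for paraproducts \cite{DMT}. Our proof uses a
superharmonic determinant and a $\bar\partial$ correction. The path of
unitaries which joins the scattering matrix to the Cayley transform is
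taken from Pushnitski \cite{Pu}, who used it in degree zero.

The results have limits which we should state. The exceptional set of
energies depends on the family, and we say nothing about the behaviour of
the eta form at the boundary of $X_\lambda$. Also, unlike \cite{CPS}, we
work only with the ordinary operator trace. This last restriction cannot
be removed. Krein's function exists in every semifinite von Neumann
algebra \cite{ADS}, but we show that the form of degree two can diverge
for almost all energies in an interval, already in a finite algebra.

The plan of the paper is as follows. Section 2 introduces the scattering
matrix and the characteristic forms. Section 3 contains the main theorem
and the spectral flow formula. In Section 4 we specialise to trace class
perturbations, prove (\ref{BCform}) and (\ref{BKall}), and obtain a weak
type inequality which replaces Krein's $L^1$ bound. The convergence
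theorem for line integrals is proved in Section 5, and two lemmas on
smooth families in Section 6. The counterexamples are in the Appendix.

\section{Perturbations and the scattering matrix}

Let $\sH$ be a separable infinite dimensional Hilbert space and let
$\sL^p$ be the Schatten ideal, with norm $\|\cdot\|_p$. Throughout,
$z=\lambda+iy$ is a point of the upper half plane $\Cx_+$, and $X$ is a
finite dimensional second countable smooth manifold with exterior
derivative $d$. Convergence in $C^\infty$ means locally uniform
convergence of all derivatives. We fix a self adjoint operator $D_0$ and
self adjoint operators $D_x$, $x\in X$, with resolvents $R_0(z)$ and
$R_x(z)=(D_x-z)^{-1}$. The subscript $x$ is often omitted.

\begin{definition}
  The family $\{D_x\}$ is admissible if $x\mapsto R_x(i)-R_0(i)$ is a
  $C^\infty$ map from $X$ to $\sL^1$.
\end{definition}

From now on the family is admissible. Let $\sU$ be the Banach Lie group
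of unitaries in $1+\sL^1$. We use the Cayley transforms and their
quotients
$$
U_x(z)=(D_x-\bar z)R_x(z)=1+2iyR_x(z),\qquad M_x(z)=U_x(z)U_0(z)^*.
$$
The following lemma, proved in Section 6, lets us describe the whole
family by one function of $z$.

\begin{lemma}
  \label{Factor}
  If $K:X\to\sL^1$ is smooth, then there are a positive injective
  $G\in\sL^2$ and a norm smooth map $J:X\to\sB(\sH)$ such that
  $K_x=GJ_xG$.
\end{lemma}

Choose $G$ and $J$ so that $R_x(i)-R_0(i)=-GJ_xG\,U_0(i)$, and put
\begin{gather*}
  \Gamma_x(z)=(D_x-i)R_x(z)=1+(z-i)R_x(z)
  =\bigl(1-(z-i)R_x(i)\bigr)^{-1},\\
  N(z)=G(1+zD_0)R_0(z)G,\qquad B(z)=\Im N(z),\qquad
  Z(z)=y^{1/2}\,\Gamma_0(z)G.
\end{gather*}
The function $N$ is holomorphic with values in $\sL^1$, and
$$
B=G(1+D_0^2)\Im R_0\,G\geq0,\qquad N'=G(1+D_0^2)R_0^2\,G.
$$
Let $\sO$ be the open set of pairs $(x,N)\in X\times\sL^2$ for which
$1+J_x(N-iG^2)$ is invertible. On $\sO$ define
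$$
L(x,N)=-2i\bigl(1+J_x(N-iG^2)\bigr)^{-1}J_x.
$$
The next lemma is a form of Krein's resolvent formula.

\begin{lemma}
  \label{Krein}
  For all $x\in X$ and $z\in\Cx_+$ we have $(x,N(z))\in\sO$. With
  $L=L(x,N(z))$,
  \begin{gather}
    \label{KreinFormula}
    R_x(z)-R_0(z)=\tfrac1{2i}\,\Gamma_0\,GLG\,U_0(i)\Gamma_0,\qquad
    M_x(z)=1+ZLZ^*,\\
    \label{Zidentities}
    Z^*Z=B,\qquad Z^*\partial_yZ=\tfrac12N',\qquad
    Z^*(\Re R_0)Z=\tfrac12\Im N'.
  \end{gather}
\end{lemma}

\begin{proof}
  Put $T=N-iG^2$. The identity $(z-i)(t+i)=1+zt-i(t-z)$ gives
  $T=(z-i)GU_0(i)\Gamma_0G$. By the choice of $G$ and $J$,
  \begin{equation}
    \label{GammaQuotient}
    \Gamma_x^{-1}\Gamma_0=1+G\cdot(z-i)J_xGU_0(i)\Gamma_0.
  \end{equation}
  The left side is invertible, and $1+ab$ is invertible if and only if
  $1+ba$ is. Hence $1+J_xT$ is invertible. Multiplying
  (\ref{GammaQuotient}) on the right by $G$ we obtain
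  \begin{equation}
    \label{GammaG}
    \Gamma_xG=\Gamma_0G(1+J_xT)^{-1}.
  \end{equation}
  Since $R_x(z)-R_0(z)=\Gamma_x(R_x(i)-R_0(i))\Gamma_0$, the first
  formula in (\ref{KreinFormula}) follows. The second follows from
  $M_x=1+2iy(R_x-R_0)U_0(z)^*$ and $U_0(i)\Gamma_0U_0(z)^*=\Gamma_0^*$.
  For (\ref{Zidentities}) use $yR_0^*R_0=\Im R_0$,
  $\partial_yZ=(\frac1{2y}+iR_0)Z$ and $2\Re R_0\Im R_0=\Im R_0^2$.
\end{proof}

The classical theorem on boundary values of resolvents extends to
families in the following way. The proof is again in Section 6.

\begin{lemma}
  \label{Boundary}
  \begin{enumerate}
  \item For almost every $\lambda$, as $y\downarrow0$, the operator
    $N(z)$ has a limit $N(\lambda)$ in $\sL^2$ and $B(z)$ has a limit
    $B(\lambda)$ in $\sL^1$.
  \item For almost every $\lambda$ the open set
    $X_\lambda=\{x:(x,N(\lambda))\in\sO\}$ has full measure in $X$.
  \item Let $G_1,G_2\in\sL^2$. For almost every $\lambda$ the function
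    $x\mapsto G_1R_x(z)G_2$ converges in $C^\infty(X_\lambda,\sL^2)$ as
    $z$ tends to $\lambda$ nontangentially.
  \end{enumerate}
\end{lemma}

If $\lambda$ is not in the spectrum of $D_0$, then (\ref{GammaQuotient})
shows that $X_\lambda$ is the set where $D_x-\lambda$ is invertible. In
general the condition $x\in X_\lambda$ is the substitute for
invertibility.

The operator $Z(z)$ is injective with dense range. So $Z=WB^{1/2}$, where
$W=W(z)$ is unitary and independent of $x$, and
\begin{equation}
  \label{Conjugate}
  M_x(z)=WS_x(z)W^*,\qquad
  S_x(z)=1+B(z)^{1/2}L(x,N(z))B(z)^{1/2}.
\end{equation}
By the Powers-St{\o}rmer inequality $B(z)^{1/2}\to B(\lambda)^{1/2}$ in
$\sL^2$. Therefore
\begin{equation}
  \label{Slimit}
  S_x(\lambda+iy)\longrightarrow
  S_x(\lambda):=1+B(\lambda)^{1/2}L(x,N(\lambda))B(\lambda)^{1/2}
  \quad\text{in } C^\infty(X_\lambda,\sU).
\end{equation}
This is the stationary representation of the scattering matrix of the
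pair $(D_x,D_0)$, extended by the identity on $\ker B(\lambda)$; see
\cite[Chapter~7]{Ya} and \cite{Pu}. We take (\ref{Slimit}) as the
definition. For almost every $\lambda$ outside the absolutely continuous
spectrum of $D_0$, Fatou's theorem gives $B(\lambda)=0$, so that
$S_x(\lambda)=1$.

We finish by fixing the characteristic forms. Put
$c_k=\frac{k!}{(2k+1)!}(2\pi i)^{-k-1}$. For a smooth map $g$ into $\sU$,
and for a piecewise smooth homotopy $g=(g_t)_{0\leq t\leq1}$ of such
maps, let
\begin{align*}
  \ch(g)&=\sum_{k\geq0}c_k\Tr(g^{-1}dg)^{2k+1},\\
  \cs(g)&=\sum_{k\geq0}(2k+1)c_k\int_0^1
  \Tr\bigl(g_t^{-1}\dot g_t\,(g_t^{-1}dg_t)^{2k}\bigr)\,dt.
\end{align*}
Then $\ch(g)$ is closed and $d\cs(g)=\ch(g_1)-\ch(g_0)$, see \cite{G}.
The form $\cs(g)$ is the fibre integral over $[0,1]$ of the Chern form of
the homotopy, where the fibre integral of $dt\wedge\beta_t$ is
$\int_0^1\beta_t\,dt$.

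The letter $Y$ always denotes a compact manifold, possibly with boundary.
Let $\Lambda(Y)$ be the group of closed even forms on $Y$ whose class
lies in $\ch(K^0(Y))$. It contains the exact forms. It is closed in the
$C^\infty$ topology, because $\ch(K^0(Y))$ is a finitely generated
subgroup of rational cohomology and hence is discrete.

By Palais' theorem \cite{Pa}, both $\sU$ and the group of invertible
compact perturbations of $1$ have the homotopy type of the stable unitary
group. Bott periodicity then identifies $K^0(Y)$ with the homotopy
classes of loops $g_t:Y\to\sU$ based at $1$. The range of a finite rank
projection $P$ corresponds to the loop $e^{2\pi itP}$. Under this
identification $\cs(g)$ represents the Chern character of $[g]$. Since
$K^{-1}(Y\times S^1)=K^{-1}(Y)\oplus K^0(Y)$, we also have
\begin{equation}
  \label{Loops}
  \cs(g)\in\Lambda(Y)\quad\text{whenever } g_0=g_1.
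\end{equation}

\section{Spectral flow formula, resolvent comparable case.}

For $z\in\Cx_+$ define a closed odd form on the whole of $X$ by
$$
\theta(z)=-\ch(M(z))=-\sum_{k\geq0}c_k\Tr(U^{-1}dU)^{2k+1},
\qquad U=U_x(z).
$$
Define an even form $\omega(z)$ by
$\omega_0=\frac1{2\pi i}\Tr(M^{-1}\partial_yM)$ and
$$
\omega_{2k}=(2k+1)c_k\Tr\bigl(U^{-1}\partial_yU\,(U^{-1}dU)^{2k}\bigr),
\qquad k\geq1.
$$
Only $\omega_0$ depends on the reference operator $D_0$. Put
$$
\eta^\epsilon(z)=\int_\epsilon^y\omega(\lambda+is)\,ds,\qquad
0<\epsilon<y.
$$
Our main result is the following.

\begin{theorem}
  \label{Main}
  Let $\{D_x\}$ be an admissible family. For almost every $\lambda$ and
  every $y>0$ the following statements hold.
  \begin{enumerate}
  \item As $\epsilon\downarrow0$ the forms $\eta^\epsilon(z)$ converge in
    $C^\infty$ on $X_\lambda$ to a form $\eta(z)$.
  \item On $X_\lambda$ we have $\theta(z)+d\eta(z)=-\ch(S(\lambda))$.
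  \item For every smooth map $\gamma:Y\to X_\lambda$, the maps
    $S(\lambda)\circ\gamma$ and $M(z)\circ\gamma$ are homotopic in $\sU$.
    Every piecewise smooth homotopy $g$ from the first to the second
    satisfies
    $$\gamma^*\eta(z)-\cs(g)\in\Lambda(Y).$$
  \end{enumerate}
\end{theorem}

\begin{proof}
  (i) By (\ref{Conjugate}), $2\pi i\,\eta_0^\epsilon$ is a logarithm of
  $\det S(z)/\det S(\lambda+i\epsilon)$ which is continuous in
  $(\epsilon,x)$. It converges by (\ref{Slimit}).

  Let $k\geq1$. Since $U=MU_0$ and $(\partial_yU_0)U_0^{-1}=2i\Re R_0$,
  \begin{equation}
    \label{OmegaM}
    \omega_{2k}=(2k+1)c_k\Tr\bigl((M^{-1}\partial_yM+2i\Re R_0)
    (M^{-1}dM)^{2k}\bigr).
  \end{equation}
  Lemma~\ref{Krein} gives $M^{-1}=1+ZL^*Z^*$, and hence
  $M^{-1}dM=Z\beta Z^*$ with $\beta=(1+L^*B)\,dL$. Thus
  $$
  \omega_{2k}=(2k+1)c_k\Tr\bigl(\Psi\,\beta\,(B\beta)^{2k-1}\bigr),
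  \qquad\Psi=Z^*(M^{-1}\partial_yM+2i\Re R_0)Z.
  $$
  Differentiation gives $\partial_yL=\frac12LN'L$. Using
  (\ref{Zidentities}) and $Z^*M^{-1}=(1+BL^*)Z^*$ we find
  $$
  \Psi=\tfrac12(1+BL^*)\bigl(N'LB+BLN'LB+BLN'^*\bigr)+i\Im N'.
  $$
  The operator $Z$ has disappeared. Moreover $\Psi$ is real linear in
  $N'=-i\partial_yN$, and the trace contains at least one further factor
  $B=\Im N\in\sL^2$. Consequently
  \begin{equation}
    \label{OneForm}
    \omega_{2k}(z)=\alpha(x,N(z))\,[\partial_yN(z)],
  \end{equation}
  where $\alpha(x,N)$, for $(x,N)\in\sO$, is a bounded real linear map
  from $\sL^2$ to the $2k$-covectors at $x$. It is the trace of a
  polynomial in its argument, $N$, $G^2$, $J_x$, $dJ_x$,
  $(1+J_x(N-iG^2))^{-1}$ and their adjoints.

  The space $\sO$ is second countable. Cover it by countably many
  products $\Omega\times\Delta$ of a relatively compact coordinate ball
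  in $X$ and an open ball in $\sL^2$. Choose them so small that
  $(1+J_x(N-iG^2))^{-1}$ exists and is bounded on
  $\overline\Omega\times2\Delta$, where $2\Delta$ is the concentric ball
  of twice the radius. Every derivative of $\alpha$ is then bounded on
  this set.

  Fix such a product and an integer $m$. Let $E$ be the Sobolev space of
  order $m$ of $2k$-forms on $\Omega$. Let $\chi$ be a smooth radial
  function on the Hilbert space $\sL^2$ which equals $1$ on $\Delta$ and
  is supported in $2\Delta$. The $E$-valued one form
  $\chi(N)\alpha(\cdot,N)$ on $\sL^2$ satisfies the hypotheses of
  Theorem~\ref{Line} below. So its integral along
  $s\mapsto N(\lambda+is)$ converges in $E$ at $s=0$, for all $\lambda$
  outside a null set. Discard the union of these null sets over all the
  products and all $m$.

  If now $x\in X_\lambda$, then $(x,N(\lambda))$ lies in one of the
  products, and $\chi(N(\lambda+is))=1$ for small $s$. By
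  (\ref{OneForm}), $\eta_{2k}^\epsilon$ converges near $x$ in every
  Sobolev norm. This proves (i).

  (ii) We have $(M^{-1}dM)^{2k}=-d(M^{-1}dM)^{2k-1}$, and $R_0$ does not
  depend on $x$. So the term of (\ref{OmegaM}) containing $\Re R_0$ is
  exact, and
  \begin{equation}
    \label{EtaCS}
    \eta^\epsilon(z)=\cs\bigl(M(\lambda+is)_{\epsilon\leq s\leq y}\bigr)
    +\text{an exact form}.
  \end{equation}
  By (\ref{Conjugate}) it follows that
  $d\eta^\epsilon(z)=-\theta(z)-\ch(S(\lambda+i\epsilon))$. Let
  $\epsilon\downarrow0$ and use (i) and (\ref{Slimit}).

  (iii) We omit $\gamma$ from the notation. For small $\epsilon$ we join
  $S(\lambda)$ to $M(z)$ by a homotopy $g^\epsilon$ in three stages.

  The first stage is $S(\lambda)e^{t\ell_\epsilon}$, where
  $\ell_\epsilon=\log\bigl(S(\lambda)^*S(\lambda+i\epsilon)\bigr)$. By
  (\ref{Slimit}), $\ell_\epsilon\to0$ in $C^\infty(Y,\sL^1)$. So the
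  Chern-Simons form $\delta_\epsilon$ of this stage tends to zero.

  For the second stage write $S=S(\lambda+i\epsilon)$ and
  $W(\lambda+i\epsilon)=e^{iH}$ with $H$ bounded and self adjoint. The
  path $e^{itH}Se^{-itH}$ ends at $M(\lambda+i\epsilon)$. Its determinant
  is constant in $t$, so its Chern-Simons form vanishes in degree zero.
  In degree $2k>0$ that form is a multiple of
  $$
  \Tr\bigl(H(dS\,S^{-1})^{2k}\bigr)-\Tr\bigl(H(S^{-1}dS)^{2k}\bigr),
  $$
  which is exact because $H$ is constant.

  The third stage is the path in (\ref{EtaCS}).

  By (\ref{Loops}), $\cs(g^\epsilon)-\cs(g)\in\Lambda(Y)$. Hence
  $\eta^\epsilon(z)+\delta_\epsilon-\cs(g)\in\Lambda(Y)$. Since
  $\Lambda(Y)$ is closed, (iii) follows from (i).
\end{proof}

We now turn to spectral flow. Consider a smooth family of paths
$\gamma:Y\times[0,1]\to X$ whose ends $\gamma_0,\gamma_1$ take values in
$X_\lambda$. No condition is imposed on the interior of the paths. Put
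\begin{equation}
  \label{SFform}
  \mathrm{SF}_\lambda(\gamma)=\int_0^1\gamma^*\theta(z)
  +\gamma_1^*\eta(z)-\gamma_0^*\eta(z).
\end{equation}

Suppose that $B(\lambda)=0$. Then $\|Z\|_2^2=\Tr B\to0$, so
$M(\lambda+is)\to1$ in $C^\infty(X_\lambda,\sU)$ as $s\downarrow0$. We
obtain a continuous loop of maps $Y\to\sU$, based at $1$, as follows.
Traverse $M(\lambda+is)\circ\gamma_1$ from $s=0$ to $s=y$, then
$M(z)\circ\gamma_t$ from $t=1$ to $t=0$, and finally
$M(\lambda+is)\circ\gamma_0$ from $s=y$ to $s=0$. Its class is
independent of $y$. We call it the spectral flow
$$\spf_\lambda(\gamma)\in K^0(Y).$$
By construction it is additive under concatenation, and invariant under
homotopies which keep the ends in $X_\lambda$.

\begin{theorem}
  \label{Flow}
  For almost every $\lambda$, all $y>0$ and all $\gamma$ as above:
  \begin{enumerate}
  \item There is a piecewise smooth homotopy $g$ from
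    $S(\lambda)\circ\gamma_1$ to $S(\lambda)\circ\gamma_0$, and for every
    such homotopy $\mathrm{SF}_\lambda(\gamma)-\cs(g)\in\Lambda(Y)$.
  \item If $B(\lambda)=0$, then $\mathrm{SF}_\lambda(\gamma)$ is closed
    and represents $\ch(\spf_\lambda(\gamma))$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  The first term of (\ref{SFform}) is the Chern-Simons form of
  $M(z)\circ\gamma_t$ traversed backwards. Concatenate this path with
  homotopies provided by Theorem~\ref{Main}(iii) at the two ends. This
  gives one $g$ for which (i) holds, and (\ref{Loops}) extends the
  conclusion to all $g$.

  For (ii), replace the two parts $0\leq s\leq\epsilon$ of the loop by
  the segments $\exp(t\log M(\lambda+i\epsilon))$. For small $\epsilon$
  this takes place in the contractible set $\{u\in\sU:\|u-1\|<1\}$, so
  the class of the loop does not change. The Chern-Simons forms of the
  two segments tend to zero. By (\ref{EtaCS}) and Theorem~\ref{Main}(i),
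  $\mathrm{SF}_\lambda(\gamma)$ is therefore a $C^\infty$ limit of closed
  forms which all represent $\ch(\spf_\lambda(\gamma))$.
\end{proof}

\begin{remark}
  If $\lambda$ is not in the spectrum of $D_0$, then $\spf_\lambda$ is
  the usual spectral flow. Indeed the unitaries
  $U_x(\lambda+is)U_0(\lambda+irs)^*$, $0\leq r\leq1$, do not have $-1$
  in their essential spectrum. They deform our loop into a loop of Cayley
  transforms $U_x$, and $-1$ is an eigenvalue of $U_x(\lambda+is)$
  exactly when $\lambda$ is an eigenvalue of $D_x$. This is the
  definition used in \cite{BLP}. In that case Theorem~\ref{Flow}(ii) is
  a formula of the kind proved in \cite{CPS} for a single path and in
  \cite{DZ} for families.
\end{remark}

\section{Spectral flow formula, trace class case.}

In this Section $D_x=D_0+V_x$, where $V$ is a smooth map from $X$ to the
self adjoint part of $\sL^1$. Such a family is admissible, since
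$R_x=R_0(1+V_xR_0)^{-1}$. We have $U^{-1}dU=-2iyR^*\,dD\,R$ and
$U^{-1}\partial_yU=2i\Re R$. Hence, with
$b_k=\frac{k!}{\pi(2k)!}\bigl(\frac{2i}\pi\bigr)^k$,
\begin{equation}
  \label{Explicit}
  \theta_{2k+1}=\frac{b_k}{2k+1}\Tr(\Im R\;dD)^{2k+1},\qquad
  \omega_{2k}=b_k\Tr\bigl(\Re R\,(\Im R\;dD)^{2k}\bigr).
\end{equation}
For $k=0$ the second formula is to be read as
$\omega_0=\frac1\pi\Re\Tr(R_x-R_0)$. Note that $\theta_1$ is the one form
$\Tr(h(D)\,dD)$ of \cite{CPS}, with $h$ the Poisson kernel at $z$. We
define the spectral shift form by
$$
\xi(\lambda)=\int_0^\infty\omega(\lambda+iy)\,dy.
$$
The logarithmic derivative of $\det(1+V_xR_0(z))$ is $\Tr(R_0-R_x)$. So
$\xi_0(\lambda)$ equals $\frac1\pi\arg\det(1+V_xR_0(\lambda+i0))$, which
is Krein's function. The next theorem is the Birman-Krein formula in all
degrees.

\begin{theorem}
  \label{BirmanKrein}
  For almost every $\lambda$ the integral $\xi(\lambda)$ converges in
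  $C^\infty$ on $X_\lambda$, and $d\xi(\lambda)=-\ch(S(\lambda))$. For
  every smooth $\gamma:Y\to X_\lambda$ there is a piecewise smooth
  homotopy $g$ from $S(\lambda)\circ\gamma$ to $1$, and every such
  homotopy satisfies $\gamma^*\xi(\lambda)-\cs(g)\in\Lambda(Y)$.
\end{theorem}

\begin{proof}
  As $y\to\infty$ we have $\omega=O(y^{-2})$, and
  $M-1=-2iyR_xV_xR_0^*$ is $O(y^{-1})$ in trace norm. Both estimates hold
  locally uniformly with all derivatives. Join $M(z)$ to $1$ by the
  logarithmic segment and let $y\to\infty$ in Theorem~\ref{Main}.
\end{proof}

For the next two results use Lemma~\ref{Factor} to write $V_x=G_1I_xG_1$.
Put $Q_x(z)=G_1R_x(z)G_1$ and $Q_0(z)=G_1R_0(z)G_1$.

\begin{theorem}
  \label{Heat}
  Let $k\geq1$. For almost every $\lambda$ the Bismut-Cheeger integral
  {\rm(\ref{BCform})} converges, as an improper integral, in $C^\infty$
  on $X_\lambda$. Its value is $\xi_{2k}(\lambda)$.
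\end{theorem}

\begin{proof}
  All estimates are in a fixed $C^m$ norm on a compact subset of
  $X_\lambda$. Put $A=D_x-\lambda$. For $u$ in the sector
  $\Sigma=\{u\neq0:|\arg u|\leq3\pi/8\}$ let
  $$
  \rho(u)=\Tr\Bigl(A(A^2+u^2)^{-1}
  \bigl((A^2+u^2)^{-1}dD\bigr)^{2k}\Bigr),\qquad
  \Xi(u)=\int_u^\infty v^{2k}\rho(v)\,dv.
  $$
  These functions are holomorphic, and $\Xi(u)=O(|u|^{-2k})$ at infinity.
  By (\ref{Explicit}) and Theorem~\ref{BirmanKrein},
  $b_k\Xi(u)\to\xi_{2k}(\lambda)$ as $u\downarrow0$ through real values.
  We first extend this limit to $\Sigma$. We have
  \begin{align*}
    2iu\,(A^2+u^2)^{-1}&=R_x(\lambda+iu)-R_x(\lambda-iu),\\
    4iuA\,(A^2+u^2)^{-2}&=R_x(\lambda+iu)^2-R_x(\lambda-iu)^2.
  \end{align*}
  So $u\,\Xi'(u)=-u^{2k+1}\rho(u)$ is a linear combination of traces of
  products. Each product has one factor $uQ_x'(\lambda\pm iu)$, and
  $2k-1$ factors $Q_x(\lambda\pm iu)$ and $2k$ factors $dI_x$. By
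  Lemma~\ref{Boundary}(iii) and its adjoint, the factors $Q_x$ are
  bounded in $\sL^2$ as $u\to0$ in $\Sigma$. Cauchy's estimate in a
  slightly larger sector shows that $uQ_x'\to0$ in $\sL^2$. Thus
  $u\,\Xi'(u)\to0$. Integrating along circular arcs we see that
  $b_k\Xi(u)\to\xi_{2k}(\lambda)$ as $u\to0$ in $\Sigma$. In particular
  $\Xi$ is bounded on $\Sigma$.

  Let $\mathcal C$ be the boundary of $\Sigma\cap\{|v|\geq1\}$, oriented
  upwards, and let $e(s)$ be the trace in (\ref{BCform}). Write
  $$
  e^{-s(A^2+dD)}=\frac1{2\pi i}\int e^{sp}(p+A^2+dD)^{-1}dp,\qquad
  p=v^2/s,\ v\in\mathcal C,
  $$
  and expand in powers of $dD$. Replacing $s\,dD$ by $\sqrt s\,dD$
  multiplies the component of degree $2k$ by $s^{-k}$. Therefore
  $$
  \frac{e(s)}{\sqrt s}=\frac{s^{-k-3/2}}{\pi i}\int_{\mathcal C}
  e^{v^2}\rho(v/\sqrt s)\,v\,dv
  =\frac\partial{\partial s}\,\frac2{\pi i}\int_{\mathcal C}
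  e^{v^2}v^{-2k}\,\Xi(v/\sqrt s)\,dv.
  $$
  The last integral tends to $0$ as $s\downarrow0$. Hankel's formula says
  that $\frac1{\pi i}\int_{\mathcal C}e^{v^2}v^{-2k}dv
  =1/\Gamma(k+\frac12)$. Dominated convergence as $s\to\infty$ now gives
  $$
  \int_0^\infty e(s)\frac{ds}{\sqrt s}
  =\frac{2\,\xi_{2k}(\lambda)}{b_k\,\Gamma(k+\frac12)}.
  $$
  Since $\Gamma(k+\frac12)=\sqrt\pi\,(2k)!/(4^kk!)$, this is
  (\ref{BCform}).
\end{proof}

We can also say which vector bundle is being measured. Suppose that
$V_x\geq0$, so that $I_x\geq0$. Put $C_x(z)=I_x^{1/2}Q_0(z)I_x^{1/2}$ and
$$
\sE_x(\lambda)=\bigoplus_{0<t<1}\ker\bigl(1+t\,C_x(\lambda+i0)\bigr).
$$
In a spectral gap the Birman-Schwinger principle identifies this space
with the direct sum of the eigenspaces which cross $\lambda$ along the
path $D_0+tV_x$.

\begin{theorem}
  \label{Bundle}
  Let $V_x\geq0$. For almost every $\lambda$ outside the absolutely
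  continuous spectrum of $D_0$, the spaces $\sE_x(\lambda)$ form a vector
  bundle of locally constant finite rank over $X_\lambda$. For every
  smooth $\gamma:Y\to X_\lambda$, the form $\gamma^*\xi(\lambda)$
  represents $\ch(\gamma^*\sE(\lambda))$.
\end{theorem}

\begin{proof}
  We may assume that $B(\lambda)=0$ and that $Q_0(\lambda+i0)$ is self
  adjoint. Then $C^0_x=C_x(\lambda+i0)$ is compact, self adjoint and norm
  continuous in $x$. The resolvent identity gives
  $(1+C_x(z))^{-1}=1-I_x^{1/2}Q_x(z)I_x^{1/2}$, so $1+C^0_x$ is
  invertible on $X_\lambda$ by Lemma~\ref{Boundary}(iii). Hence the
  spectral projection $P_x$ of $C_x^0$ for $(-\infty,-1)$ has finite rank
  and is norm continuous. Its range is $\sE_x(\lambda)$.

  As in the proof of Theorem~\ref{Flow}(ii), $\gamma^*\xi(\lambda)$
  represents the Chern character of the loop $M(\lambda+iy)$,
  $0\leq y\leq\infty$, over $Y$. The resolvent identity also gives
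  $M=1+ab$, where
  $$
  a=y^{1/2}R_0G_1I^{1/2},\qquad b=-2i(1+C)^{-1}a^*,\qquad a^*a=\Im C.
  $$
  Both $a$ and $b$ vanish at the ends of the loop. The matrix
  $\bigl(\begin{smallmatrix}1&-a\\b&1\end{smallmatrix}\bigr)$ is reduced
  by elementary operations both to $(1+ab)\oplus1$ and to
  $1\oplus(1+ba)$. So our loop has the same class as
  $1+ba=(1+C)^{-1}(1+C^*)$.

  Reparametrise $C(\lambda+iy)$ as a path $C^s$, $0\leq s\leq1$, from
  $C^0$ to $0$. Put $\tilde C^s=(1-s)C^0+is(1-s)P$ and
  $$
  C^{r,s}=(1-r)C^s+r\tilde C^s+ir(1-r)s(1-s)G_1^2,\qquad0\leq r\leq1.
  $$
  For $0<r,s<1$ the imaginary part of this compact operator is positive
  and injective, so $1+C^{r,s}$ is invertible. On the boundary of the
  square it is invertible by inspection. For $s=0,1$ it is self adjoint.
  We may therefore replace $C^s$ by $\tilde C^s$ in the loop. The new
  loop is the identity on $\ker P$. On the range of $P$ it equals
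  $\exp(-2i\arg(1+\tilde C^s))$, where the argument moves continuously
  from $\pi$ to $0$. It is thus homotopic to $e^{2\pi isP}$.
\end{proof}

Krein's function satisfies $\|\xi_0\|_{L^1(\Rl)}\leq\|V\|_1$. In higher
degree there is a maximal inequality of weak type, which is likewise
independent of the unperturbed operator. Its exponent is dictated by
scaling.

\begin{theorem}
  \label{Weak}
  Let $k\geq1$, let $D$ be self adjoint and let
  $V_1,\dots,V_{2k}\in\sL^1$ be self adjoint. Let $w(z)$ be the value on
  the tangent vectors $V_1,\dots,V_{2k}$ at $D$ of the form
  $\omega_{2k}(z)$ in {\rm(\ref{Explicit})}. Then for all $t>0$
  $$
  \Bigl|\Bigl\{\lambda:\sup_{0<y_1<y_2}\Bigl|\int_{y_1}^{y_2}
  w(\lambda+iy)\,dy\Bigr|>t\Bigr\}\Bigr|\leq
  C_k\Bigl(\frac{\|V_1\|_1\cdots\|V_{2k}\|_1}t\Bigr)^{1/(2k)},
  $$
  where $C_k$ depends only on $k$.
\end{theorem}

\begin{proof}
  By multilinearity we may assume that $\|V_j\|_1=1$. In this proof put
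  $G=(\sum_j|V_j|)^{1/2}$ and $N(z)=G(D-z)^{-1}G$. Then $V_j=GI_jG$ with
  $\|I_j\|\leq1$. Since $G\Re R\Im R\,G=-\frac12\Re\partial_yN$, we have
  $w=\alpha_0(N)[\partial_yN]$, where
  $$
  \alpha_0(N)[A]=-\frac{b_k}2\sum_\sigma\sgn(\sigma)\Tr\bigl(\Re A\;
  I_{\sigma(1)}\Im N\,I_{\sigma(2)}\cdots\Im N\,I_{\sigma(2k)}\bigr)
  $$
  and the sum is over all permutations. Let $\chi$ be a smooth function
  equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The one form
  $\alpha=\chi(\|\Im N\|_2^2)\alpha_0$ satisfies the hypotheses of
  Theorem~\ref{Line}, with bounds depending only on $k$.

  Put $r=t^{1/(2k)}$ and apply part (ii) of that theorem to $N/r$, for
  which $m=2k/r$. Outside a set of measure $C_k/r$, all the integrals of
  $\alpha(N/r)[\partial_yN/r]$ have modulus at most $1$. This integrand
  equals $w/t$ whenever $\sup_y\Tr\Im N(\lambda+iy)\leq r$. Now
  $\Tr\Im N$ is the Poisson integral of a positive measure of mass
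  $2\pi k$. By the Hardy-Littlewood inequality the last condition fails
  on a set of measure at most $C_k/r$.
\end{proof}

\section{Line integrals of Herglotz functions.}

This Section is independent of the preceding ones. In it
$N:\Cx_+\to\sL^1$ is any holomorphic function with $B=\Im N\geq0$. We
write $d\mu$ for area measure, and we regard $\sL^2$ as a real Hilbert
space.

\begin{theorem}
  \label{Line}
  Let $E$ be a separable real Hilbert space and let $\alpha$ be an
  $E$-valued one form of class $C^1$ on $\sL^2$. Suppose that $\alpha$
  and its Fr\'echet derivative are bounded, and that, for some $r$,
  $\alpha(A)=0$ whenever $\|\Im A\|_2>r$. Put
  $q(z)=\alpha(N(z))[\partial_yN(z)]$.
  \begin{enumerate}
  \item For almost every $\lambda$ the limit
    $\lim_{\epsilon\downarrow0}\int_\epsilon^1q(\lambda+iy)\,dy$ exists
    in $E$.
  \item If $m=\sup_{s>0}s\Tr B(is)$ is finite, then
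    $$
    \Bigl|\Bigl\{\lambda:\sup_{0<y_1<y_2}\Bigl\|\int_{y_1}^{y_2}
    q(\lambda+iy)\,dy\Bigr\|>1\Bigr\}\Bigr|\leq Cm,
    $$
    where $C$ depends only on $r$ and on the two bounds for $\alpha$.
  \end{enumerate}
\end{theorem}

The form $\alpha$ is not assumed to be closed. We need two lemmas. The
first bounds the energy of $N$ on the region where $B$ is not large.

\begin{lemma}
  \label{Energy}
  We have $y\|N'(z)\|_2\leq\sqrt2\,\|B(z)\|_2$. Moreover, for all $s>0$,
  $$
  \int_{\Cx_+}\frac{s^2}{|z+is|^2}\,
  \frac{y\,\|N'(z)\|_2^2}{(1+\|B(z)\|)^2}\,d\mu(z)\leq\pi s\Tr B(is).
  $$
\end{lemma}

\begin{proof}
  The Cauchy-Riemann equations give $N'=\partial_yB+i\partial_\lambda B$.
  Hence $\|N'\|_2^2=\sum\|\partial B\|_2^2$, where $\partial$ runs over
  $\partial_\lambda$ and $\partial_y$. A nonnegative harmonic function
  $u$ on $\Cx_+$ satisfies $y|\nabla u|\leq u$. Applying this to the
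  quadratic form of $B$ we get $B\pm y\,\partial B\geq0$. Therefore
  $$
  \|B\|_2^2-y^2\|\partial B\|_2^2
  =\Tr\bigl((B+y\,\partial B)(B-y\,\partial B)\bigr)\geq0,
  $$
  which proves the first claim.

  Now let $u=\log\det(1+B)$, so that $0\leq u\leq\Tr B$. Since $B$ is
  harmonic,
  $$
  -\Delta u=\sum\bigl\|(1+B)^{-1/2}\,\partial B\,(1+B)^{-1/2}\bigr\|_2^2
  \geq\frac{\|N'\|_2^2}{(1+\|B\|)^2}.
  $$
  Thus $u$ is nonnegative and superharmonic. By the Riesz decomposition
  theorem, the Green potential of $-\Delta u$ at the point $is$ is at
  most $u(is)$. The Green function with pole $is$ is
  $$
  -\frac1{4\pi}\log\Bigl(1-\frac{4ys}{|z+is|^2}\Bigr)
  \geq\frac{ys}{\pi|z+is|^2},
  $$
  and the second claim follows.
\end{proof}

The second lemma says that a function which is close to being holomorphic
has convergent vertical integrals.

\begin{lemma}
  \label{Dbar}
  Let $f$ be a $C^1$ function from $\Cx_+$ to a separable complex Hilbert
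  space. Suppose that
  $$
  a=\int_{\Cx_+}y\|f\|^2d\mu,\qquad
  b=\int_{\Cx_+}y\|\bar\partial f\|\,d\mu,\qquad
  c=\sup_{\Cx_+}y^2\|\bar\partial f\|
  $$
  are finite. Then $\int_\epsilon^1f(\lambda+iy)\,dy$ converges as
  $\epsilon\downarrow0$ for almost every $\lambda$. The set of $\lambda$
  for which $\sup_{y_1<y_2}\|\int_{y_1}^{y_2}f(\lambda+iy)\,dy\|>1$ has
  measure at most $C(a+b+bc)$, where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
  We solve the $\bar\partial$ equation with a weighted Cauchy kernel:
  $$
  g(z)=\frac1\pi\int_{\Cx_+}\Bigl(\frac{w-\bar w}{z-\bar w}\Bigr)^2\,
  \frac{\bar\partial f(w)}{z-w}\,d\mu(w).
  $$
  The function $|z-w|^{-1}|z-\bar w|^{-2}$ is symmetric in $z$ and $w$.
  By translation and scaling, its integral over $w\in\Cx_+$ is
  $C/\Im z$. It follows that
  $$
  y\|g\|\leq Cc,\qquad\int\|g\|\,d\mu\leq Cb,\qquad\text{and so}\qquad
  \int y\|g\|^2d\mu\leq Cbc.
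  $$
  The weight is holomorphic in $z$ and equals $1$ at $z=w$. Hence
  $\bar\partial g=\bar\partial f$ in the sense of distributions. By
  Weyl's lemma $f-g$ is holomorphic, after changing $g$ on a null set if
  necessary, and $\int y\|f-g\|^2d\mu\leq C(a+bc)$.

  The Paley-Wiener theorem for the Bergman space with weight $y$, applied
  to each coordinate, now shows that $f-g=F'$, where $F$ belongs to the
  vector valued Hardy space $H^2$ and
  $\|F\|_{H^2}^2=4\int y\|F'\|^2d\mu$. So
  $$
  \int_{y_1}^{y_2}f(\lambda+iy)\,dy=
  -i\bigl(F(\lambda+iy_2)-F(\lambda+iy_1)\bigr)
  +\int_{y_1}^{y_2}g(\lambda+iy)\,dy.
  $$
  The function $F$ is the Poisson integral of an $L^2$ function. It has
  vertical limits almost everywhere, and its vertical maximal function
  has squared $L^2$ norm at most $C(a+bc)$. The function
  $\lambda\mapsto\int_0^\infty\|g(\lambda+iy)\|\,dy$ has $L^1$ norm at
  most $Cb$. Both claims follow, the second by Chebyshev's inequality.
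\end{proof}

\begin{proof}[Proof of Theorem~\ref{Line}]
  Put $p=\alpha(N)[\partial_\lambda N]$, and let $f=p-iq$ take values in
  the complexification of $E$. It suffices to prove both statements with
  $f$ in place of $q$. We have
  $$
  2\bar\partial f=(\partial_\lambda p+\partial_yq)
  +i(\partial_yp-\partial_\lambda q).
  $$
  The second derivatives of $N$ cancel in the first bracket because $N$
  is harmonic, and in the second because mixed derivatives commute. What
  remains is quadratic in the first derivatives of $N$. Hence
  $$
  \|f\|\leq C\|N'\|_2,\qquad\|\bar\partial f\|\leq C\|N'\|_2^2,
  $$
  and both functions vanish where $\|B\|_2>r$. By Lemma~\ref{Energy},
  $y\|f\|$ and $y^2\|\bar\partial f\|$ are bounded by $C$, and
  \begin{equation}
    \label{EnergyF}
    \int_{\Cx_+}\frac{s^2y}{|z+is|^2}
    \bigl(\|f\|^2+\|\bar\partial f\|\bigr)\,d\mu\leq Cs\Tr B(is).
  \end{equation}
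  For (i), take $\psi\in C_c^\infty(\Cx)$ equal to $1$ on
  $[-n,n]+i[0,1]$. By the bound on $y\|f\|$ and by (\ref{EnergyF}) with
  $s=1$, Lemma~\ref{Dbar} applies to $\psi f$. This gives convergence for
  almost every $\lambda\in[-n,n]$, and $n$ is arbitrary. For (ii), let
  $s\to\infty$ in (\ref{EnergyF}). Then Lemma~\ref{Dbar} applies to $f$
  itself, with $a,b\leq Cm$ and $c\leq C$.
\end{proof}

\section{Families smooth in trace norm.}

\subsection{The proof of Lemma~\ref{Factor}.}

Take a countable locally finite partition of unity $\{\psi_j\}_{j\geq1}$
on $X$, with each $\psi_j$ compactly supported in a chart which is
identified with an open subset of a torus. On the support of $\psi_j$ the
map $K$ agrees with a smooth $\sL^1$-valued function on the torus. Expand
this function as $\sum_\nu K_{j\nu}e^{i\nu\cdot x}$, omitting zero terms.
The numbers $w_{j\nu}=\|K_{j\nu}\|_1^{1/2}$ decrease faster than any
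power of $|\nu|$. So
$$
A_j=\sum_\nu w_{j\nu}^{-1}\bigl(|K_{j\nu}|+|K_{j\nu}^*|\bigr)\in\sL^1.
$$
Choose a positive injective $A_0\in\sL^1$, and $\epsilon_j>0$ with
$\sum_j\epsilon_j\|A_j\|_1<\infty$. Put
$G=(A_0+\sum_j\epsilon_jA_j)^{1/2}$. By polar decomposition, for
$u,v\in\sH$,
$$
|\langle K_{j\nu}u,v\rangle|\leq
\bigl\||K_{j\nu}|^{1/2}u\bigr\|\,\bigl\||K_{j\nu}^*|^{1/2}v\bigr\|
\leq\epsilon_j^{-1}w_{j\nu}\|Gu\|\,\|Gv\|.
$$
Hence $K_{j\nu}=GJ_{j\nu}G$ with
$\|J_{j\nu}\|\leq\epsilon_j^{-1}w_{j\nu}$. The map
$J_x=\sum_j\psi_j(x)\sum_\nu J_{j\nu}e^{i\nu\cdot x}$ is norm smooth, and
$K_x=GJ_xG$. \qed

\subsection{The proof of Lemma~\ref{Boundary}.}

We use the following theorem of Birman and Entina \cite{BE}; see
\cite[Section~6.1]{Ya}. {\it If $R(z)$ is the resolvent of a self adjoint
operator and $G_1,G_2\in\sL^2$, then for almost every $\lambda$, as
$y\downarrow0$, the operator $G_1R(\lambda+iy)G_2$ converges in $\sL^2$
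and $G_1\Im R(\lambda+iy)G_2$ converges in $\sL^1$.}

The first of these limits is in fact nontangential. By polarisation it is
enough to check this for $G_1=G_2^*$, when $G_2^*R(z)G_2$ is a function
of the kind considered in Section 5. Harnack's inequality bounds its
imaginary part in every truncated cone with vertex $\lambda$. The first
estimate of Lemma~\ref{Energy}, integrated along horizontal segments,
then bounds the function itself there. Vitali's theorem, applied to its
dilations about $\lambda$, gives nontangential convergence.

(i) The claim for $N$ follows from $N(z)=zG^2+(1+z^2)GR_0(z)G$. Next,
$$
B(z)=(1+\lambda^2)\,G\Im R_0(z)G+G\varphi_y(D_0)G,\qquad
\varphi_y(t)=\frac{y(t^2-\lambda^2)}{(t-\lambda)^2+y^2}.
$$
We have $|\varphi_y|\leq y+|\lambda|$, and $\varphi_y\to0$ pointwise as
$y\downarrow0$. So the last term tends to zero in $\sL^1$.

(ii) Fix $x$. By (\ref{GammaG}),
$$
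\bigl(1+J_x(N(z)-iG^2)\bigr)^{-1}=1-(z-i)J_xG\,U_0(i)\Gamma_x(z)G.
$$
By the theorem above, applied to $D_x$, the right side has a norm limit
for almost every $\lambda$. If invertible operators and their inverses
both converge in norm, the limit is invertible. So $x\in X_\lambda$ for
almost every $\lambda$. The set of pairs $(\lambda,x)$ with
$x\in X_\lambda$ is measurable, and Fubini's theorem gives the claim.

(iii) By (\ref{KreinFormula}),
$$
G_1R_x(z)G_2=G_1R_0(z)G_2+\tfrac1{2i}\bigl(G_1\Gamma_0(z)G\bigr)\,
L(x,N(z))\,\bigl(GU_0(i)\Gamma_0(z)G_2\bigr).
$$
The function $N(z)$, and the three factors which do not depend on $x$,
have nontangential limits in $\sL^2$ for almost every $\lambda$. Since
$L$ is smooth on $\sO$, the claim follows. \qed

\section{Appendix}

\subsection*{Failure beyond the trace class and in finite von Neumann
  algebras}

Formula (\ref{Explicit}) defines $\omega_2(z)$ for Hilbert-Schmidt
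perturbations. It also defines it for norm smooth families in a finite
von Neumann algebra, with $\Tr$ replaced by a finite trace $\tau$. In
neither setting does the convergence theorem hold. Write
$\xi_2^\epsilon(\lambda)=\int_\epsilon^\infty\omega_2(\lambda+iy)\,dy$.

\begin{theorem}
  In each of the following cases there is a smooth family over $X=S^2$
  such that, for almost every $\lambda\in(0,1)$, the form
  $\xi_2^\epsilon(\lambda)$ diverges at every point of $S^2$ as
  $\epsilon\downarrow0$.
  \begin{enumerate}
  \item $D_x=D_0+V_x$, where the singular values of $V_x$ are the numbers
    $a_l/2$, each taken twice, and $(a_l)$ is any given positive sequence
    in $\ell^2\setminus\ell^1$.
  \item The $D_x$ are self adjoint contractions in a von Neumann algebra
    with a faithful normal finite trace.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Let $\mathsf s=(\mathsf s_1,\mathsf s_2,\mathsf s_3)$ be the spin $j$
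  matrices on $\Cx^{2j+1}$, and consider first the family
  $c+a\,x\cdot\mathsf s$ with $c\in\Rl$ and $a>0$. By rotation invariance
  $\omega_2$ is a constant multiple of the area form. We compute the
  constant at the north pole, in the eigenbasis of $\mathsf s_3$. There
  $$
  (\mathsf s_1)_{n+1,n}(\mathsf s_2)_{n,n+1}
  -(\mathsf s_2)_{n+1,n}(\mathsf s_1)_{n,n+1}=\tfrac i2\kappa_n,\qquad
  \kappa_n=(j-n)(j+n+1).
  $$
  Let $r_n=(c+an-z)^{-1}$, and let $\psi_n(z)\in(0,\pi)$ be the angle
  subtended at $z$ by the interval $(c+an,\,c+a(n+1))$. Then
  $a^2\Im r_n\Im r_{n+1}=\sin^2\psi_n$ and
  $\Re(r_n-r_{n+1})=\partial_y\psi_n$. Since $b_1=i/\pi^2$, the constant
  is $\frac1{2\pi^2}\sum_n\kappa_n\sin^2\psi_n\,\partial_y\psi_n$. Hence
  \begin{equation}
    \label{Spin}
    \int_{S^2}\xi_2^\epsilon(\lambda)=-\frac1{2\pi}\sum_{n=-j}^{j-1}
    \kappa_n\,(2\psi_n-\sin2\psi_n),\qquad
    \psi_n=\psi_n(\lambda+i\epsilon).
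  \end{equation}
  This quantity is never positive. It tends to $-\kappa_n$ when $\lambda$
  lies in the $n$th interval.

  (i) Since $\sum a_l=\infty$, we can choose centres $c_l\in[0,1]$ so
  that every point of $(0,1)$ lies in infinitely many of the intervals
  $(c_l-a_l/2,\,c_l+a_l/2)$. Take $j=\frac12$ and
  $D_x=\bigoplus_l(c_l+a_l\,x\cdot\mathsf s)$. All blocks contribute with
  the same sign, and infinitely many of the contributions (\ref{Spin})
  tend to $-1$. So the sum tends to $-\infty$.

  (ii) Let $j$ run over the powers of two. Take the von Neumann algebra
  $\bigoplus_jM_{2j+1}(\Cx)$ with the finite trace
  $\tau=\sum_jj^{-2}\Tr$, and put
  $D_x=\bigoplus_jj^{-1}x\cdot\mathsf s$. Suppose that
  $\lambda\in(0,1)$ is not a dyadic rational, and let
  $n=\lfloor j\lambda\rfloor$. The contribution of the block $j$ tends to
  $-j^{-2}\kappa_n\leq-(1-\lambda^2)$. Again the sum tends to $-\infty$.

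  In both cases $\xi_2^\epsilon(\lambda)$ is a constant multiple of the
  area form, so it diverges at every point.
\end{proof}

\end{document}
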